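\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\p}{\mathbf p}
\newcommand{\cc}{\mathbf c}
\newcommand{\g}{\mathbf g}
\newcommand{\Lie}{\mathcal L}
\newcommand{\hM}{\widehat M}
\newcommand{\tM}{\widetilde M}
\newcommand{\tJ}{\tilde J}
\newcommand{\hn}{\widehat\nabla}
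\newcommand{\hook}{\,\lrcorner\,}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}

\title[Projective compactification of Sasaki and K-contact structures]{Projective compactification of Sasaki and K-contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A20, 53C25; Secondary 53B10, 53D10, 32V05}
\keywords{Projective differential geometry, Sasaki manifolds, K-contact manifolds, projective compactification, Fefferman spaces, CR geometry}

\begin{document}

\begin{abstract}
Gover, Neusser and Willse obtained projective compactifications of indefinite Sasaki--Einstein manifolds, with a Fefferman space at infinity, from unitary holonomy reductions. We extend their stratification and compactification theorems to all Sasaki structures, and more generally to all K-contact structures, and we prove the converse. If a complete K-contact manifold is embedded as an open subset of a projective manifold, then every accessible frontier point lies on a smooth hypersurface along which the metric is projectively compact of order two and asymptotically Einstein. No assumption is made on the curvature or on the frontier. The geometries that occur at infinity are, locally, exactly the gauged Fefferman spaces, and a Ricci form determines when they are Fefferman spaces. In Lorentzian signature we also solve the global filling problem for circle bundles. In particular, the Fefferman space of a closed strictly pseudoconvex CR manifold is the projective infinity of a Sasaki manifold if and only if the CR manifold is embeddable.
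\end{abstract}

\maketitle

\section{Introduction}

A unit Killing field $k$ of a pseudo-Riemannian metric $g$ defines a \emph{K-contact structure} if $(\nabla k)^2=-\id+k^\flat\otimes k$, where $k^\flat=g(k,\cdot)$. The metric cone is then almost K\"ahler, and the structure is \emph{Sasaki} when the cone is K\"ahler \cite{BG}. Throughout, $M$ is connected and of dimension $2m+1\geq5$, and all objects are smooth, up to the boundary if there is one.

A projective structure $\p$ on $M$ is a class of torsion-free connections with the same unparametrised geodesics. A metric is \emph{compatible} with $\p$ if its Levi-Civita connection lies in $\p$. The structure $\p$ determines a tractor bundle with its normal connection $\hn$ and its canonical tractor $X$. Building on work of Armstrong \cite{Arm}, Gover, Neusser and Willse \cite[Theorems B--D]{GNW} studied projective manifolds with a $\hn$-parallel tractor Hermitian structure $(h,\J)$. The sign of $h(X,X)$ stratifies such a manifold into two open Sasaki--Einstein pieces and a hypersurface. The hypersurface is the projective infinity of both pieces and is locally a Fefferman space. The K\"ahler--Einstein leaf spaces are c-projectively compactified by the underlying CR manifold. The non-Einstein case is mentioned there as a subject for future work.

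Here we remove the Einstein condition and the integrability of $\J$, and we show that the tractor structure need not be assumed at all. For a symmetric $2$-tensor $E$ on $M$ put $\nabla^E=\hn+E\otimes X$. We call a tractor Hermitian structure $(h,\J)$ a \emph{K-contact tractor structure} if, for some $E$,
\begin{equation}\label{def}
\nabla^Eh=0\qquad\text{and}\qquad(\nabla^E\J)X=0,
\end{equation}
and a \emph{Sasaki tractor structure} if moreover $\nabla^E\J=0$. The setting of \cite{GNW} is the Sasaki case with $E=0$.

\begin{theoremA}
Let $(M,\p)$ be a projective manifold, and let $(g,k)$ be a K-contact structure on a nonempty connected open set $U\subset M$, with $g$ compatible with $\p$. Then the metric cone of $(g,k)$ is a K-contact tractor structure over $U$. It extends uniquely to a K-contact tractor structure on $M$ in each of the following cases:
\begin{enumerate}
\item $M$ is a manifold with boundary and $U$ is its interior;
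\item $(M,\p)$ is real-analytic, simply connected and without boundary.
\end{enumerate}
The extension is Sasaki if and only if $(g,k)$ is.
\end{theoremA}

Without the Einstein condition the geometry at infinity need not be Fefferman. Let $k$ be a nowhere vanishing null conformal Killing field of a conformal manifold $(M_0,\cc)$. For $\g\in\cc$ put $\theta=\g(k,\cdot)$, and define an endomorphism $J$ of $k^\perp/k$ by $2\g(J\cdot,\cdot)=d\theta$. It does not depend on $\g$. We call $(M_0,\cc,k)$ a \emph{gauged Fefferman space} if $J^2=-\id$. A local leaf space $N$ of $k$ then has an almost CR structure $(H=\ker\theta,J)$, and every $k$-invariant metric in $\cc$ has the form
\begin{equation}\label{gauged}
\g=\tfrac12d\theta(\cdot,J\cdot)+2\theta\sigma
\end{equation}
for a connection form $\sigma$; see Section~\ref{s:feff}. These metrics were introduced by Leitner \cite{Lei} under the name $\ell$-Fefferman metrics; see also \cite{TC}. Fefferman spaces correspond to integrable $J$ and one particular $\sigma$.

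\begin{theoremB}
Let $(h,\J)$ be a K-contact tractor structure of signature $(2p,2q)$ on $(M,\p)$. Write $M=M_+\cup M_0\cup M_-$ according to the sign of $\tau=h(X,X)$, and assume that $\partial M\subset M_0$. Then $\J$ determines a nowhere vanishing vector field $k$, and the following hold on the nonempty strata.
\begin{enumerate}
\item The open sets $M_\pm$ carry K-contact structures $(g_\pm,k)$ compatible with $\p$, of signatures $(2p-1,2q)$ and $(2q-1,2p)$, with $\Ric(g_\pm)=2m(g_\pm+E)$. They are Sasaki if $(h,\J)$ is.
\item $M_0$ is a hypersurface with defining density $\tau$. It carries a gauged Fefferman structure $(\cc,k)$ of signature $(2p-1,2q-1)$. The metrics $g_\pm$ are projectively compact of order $2$, with projective infinity $(M_0,\pm\cc)$.
\item A local leaf space $\tM$ of $k$ is an almost complex manifold, which is complex in the Sasaki case. The almost K\"ahler quotients of $g_\pm$ are c-projectively compact, and their boundary $N\subset\tM$ is the almost CR manifold underlying $(M_0,\cc,k)$.
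\item The Chern--Ricci form $\varrho$ of $(h,\J)$ descends to $\tM$. The space $(M_0,\cc,k)$ is locally a Fefferman space if and only if $N$ is integrable and $\varrho$ pulls back to zero on $N$. In the Sasaki case this holds if and only if the pullback of $E$ to $M_0$ is a function multiple of $\theta^2$.
\end{enumerate}
\end{theoremB}

For $E=0$ and parallel $\J$ this recovers the stratification and the two compactifications of \cite{GNW}. Theorems A and B together give the converse. Suppose that the projective structure of a K-contact metric $g$ extends to a boundary, and that $g$ itself extends near no boundary point. Then $g$ is projectively compact of order $2$, the tensor $\Ric-2mg$ is smooth up to the boundary, and the scalar curvature tends to $2m(2m+1)$.

For general metrics, \v Cap and Gover \cite{CGscal} obtain order $2$ under the hypothesis that the scalar curvature has a nonzero boundary value. Flood and Gover \cite{FG1,FG2} obtain projective and c-projective stratifications under related nondegeneracy hypotheses. Theorem A shows that for K-contact metrics this nondegeneracy is automatic. We follow \cite{CGscal} in extending solutions of projectively invariant equations by parallel transport, and modified tractor connections like $\nabla^E$ appear in \cite{CGconf,GM}. The additional point is that $\J$ and the K\"ahler form \emph{separately} solve linear systems that depend only on $\p$.

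For complete metrics the smoothness of the boundary need not be assumed either. Call a frontier point of an open set $U$ \emph{accessible} if it is the limit of a curve in $U$ that has finite length in a chart. Such points are dense in the frontier. The use of accessible points in the study of embeddings of Cartan geometries is familiar from work of Frances \cite{Fr}.

\begin{theoremC}
Let $U$ be an open subset of a projective manifold $(M,\p)$ without boundary, and let $(g,k)$ be a geodesically complete K-contact structure on $U$, compatible with $\p$. Let $x$ be an accessible frontier point. Then there are a neighbourhood $B$ of $x$ and a smooth hypersurface $\Sigma\ni x$ dividing $B$ in two, such that one side $U'$ is a component of $U\cap B$. The metric cone extends to a K-contact tractor structure on $U'\cup\Sigma$ with zero stratum $\Sigma$, so Theorem B applies.

In particular, a complete Riemannian K-contact manifold is not projectively equivalent to a proper open subset of a connected projective manifold.
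\end{theoremC}

Accessibility cannot be omitted, even for anti-de Sitter space (Remark~\ref{r:access}). A unit Killing field alone does not suffice either, since Euclidean space is projectively compact of order $1$.

Finally we determine which boundaries occur. In the Einstein case, \cite[\S6]{GNW} constructs collars of real-analytic hypersurfaces in $\C^m$ with vanishing CR obstruction; for abstract analytic data see \cite{Ham}. By a \emph{filling} of $(M_0,\cc,k)$ we mean a compact manifold $M$ as in Theorem B with $\partial M=M_0$ and interior $M_+$. It is \emph{regular} if $k$ generates a free circle action on $M$.

\begin{theoremD}
Let $(M_0,\cc,k)$ be a gauged Fefferman space of dimension $2m$, and let $(N,H,J)$ and $\sigma$ be as in \eqref{gauged}.
\begin{enumerate}
\item Locally, it is the zero stratum of a K-contact tractor structure. If it is real-analytic, then it is locally the zero stratum of a Sasaki tractor structure if and only if $J$ is integrable and $d\sigma|_H$ is $J$-invariant.
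\end{enumerate}
Suppose now that $M_0$ is closed and connected, that $\cc$ has signature $(1,2m-1)$, and that $k$ generates a free circle action.
\begin{enumerate}\setcounter{enumi}{1}
\item A regular filling exists if and only if $(N,H)$ has a weak symplectic filling $(W,\omega)$ over which $M_0\to N$ extends to a circle bundle with a connection of curvature $-\omega$.
\item A Sasaki filling exists if and only if $N$ is the pseudoconvex boundary of a compact complex manifold over which $M_0\to N$ and $\sigma$ extend, with curvature of type $(1,1)$. The filling can then be taken regular.
\end{enumerate}
In particular, the Fefferman space of a closed connected strictly pseudoconvex CR manifold $N$ has a Sasaki filling if and only if $N$ is CR embeddable in some $\C^n$. This always holds if $\dim N\geq5$.
\end{theoremD}

The fillings constructed here are in general not Einstein, and we do not treat the global filling problem in other signatures.

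\tableofcontents

\section{Background and notation}

For an almost complex structure $J$ we write $d^cf=-df\circ J$, so that $df+i\,d^cf$ has type $(1,0)$. Juxtaposition of $1$-forms means $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$. Curvature conventions are those of \cite{GNW}.

\subsection{The Thomas cone}

Let $\pi\colon\hM\to M$ be the bundle of positive volume densities. Let $t\in\R_+$ act on it by multiplication by $t^{2m+2}$, and let $X$ be the generator of this action. Projective densities of weight $w$ are functions on $\hM$ that are homogeneous of degree $w$. A \emph{scale} is a positive function $r$ of degree $1$. The density $\{r=1\}$ is preserved by exactly one connection $\nabla^r\in\p$. Write $\mathsf P^r=\frac1{2m}\Ric(\nabla^r)$, and let $\xi^r$ be the lift of a vector field $\xi$ that is tangent to the level sets of $r$. The formulas
\begin{equation}\label{thomas}
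\hn X=\id,\qquad \hn_{\xi^r}\zeta^r=(\nabla^r_\xi\zeta)^r-\mathsf P^r(\xi,\zeta)X
\end{equation}
define a torsion-free connection on $\hM$ that is independent of $r$ and preserves a volume density. When tractors are viewed as vector fields of degree $-1$, this is the normal tractor connection \cite{BEG,CGH}. A tractor Hermitian structure is then an almost Hermitian structure $(h,\J)$ on $\hM$, with $h$ of degree $2$ and $\J$ of degree $0$.

We pull back tensors from $M$ without comment. The connection $\nabla^E_vw=\hn_vw+E(v,w)X$ is torsion-free and satisfies $\nabla^EX=\id$. Since $E(v,X)=0$, it has the same parallel volume densities as $\hn$.

\begin{lemma}\label{l:cone}
Let $\pi\colon C\to M$ be a principal $\R_+$-bundle with generator $X$, and let $h$ be a metric on $C$ with $\nabla^hX=\id$. Then there are a projective structure on $M$ and an identification $C\cong\hM$ under which $\nabla^h=\nabla^E$ for some $E$.
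\end{lemma}

\begin{proof}
We have $\Lie_Xh=2h$, so $X\hook\vol_h$ identifies $C$ with $\hM$. For a scale $r$ put $\nabla^r_\xi\zeta=\pi_*\nabla^h_{\xi^r}\zeta^r$. This connection is torsion-free and preserves the density $\{r=1\}$. If $r'=e^fr$, then $\xi^{r'}=\xi^r-df(\xi)X$, and hence
\begin{equation}\label{change}
\nabla^{r'}_\xi\zeta=\nabla^r_\xi\zeta-df(\xi)\zeta-df(\zeta)\xi.
\end{equation}
So the $\nabla^r$ define one projective structure. By \eqref{thomas}, $\nabla^h-\hn$ is a symmetric, $\R_+$-invariant tensor that annihilates $X$ and takes values in $\R X$.
\end{proof}

Let $u$ be a defining function for a boundary. A connection is \emph{projectively compact of order $2$} if its projective modification by $du/2u$ extends to the boundary. The projective infinity is then the conformal class of the Hessian of $u$ on the boundary, taken with the modified connection \cite{CGein,CGconf}. An almost K\"ahler metric is \emph{c-projectively compact} if the c-projective modification by $du/2u$ of its canonical connection extends \cite{CGc}. Here the canonical connection is the unique complex metric connection with torsion of type $(0,2)$.

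\subsection{Gauged Fefferman spaces}\label{s:feff}

Let $(M_0,\cc,k)$ be a gauged Fefferman space, and choose locally a $k$-invariant $\g\in\cc$. Then $\theta$ and $J$ descend to $N$. The form $\theta$ is contact, and $d\theta|_H$ is $J$-invariant. Let $T$ be the Reeb field, and extend $J$ by $JT=0$. The tensor $\g-\frac12d\theta(\cdot,J\cdot)$ vanishes on $\ker\theta$, so it equals $2\theta\sigma$ for a unique $1$-form $\sigma$. This form is invariant, and inserting $k$ gives $\sigma(k)=1$. This proves \eqref{gauged}.

For a $2$-form $\beta$ on $N$ define $\tr\beta$ by
\[
(m-1)\,\theta\wedge(d\theta)^{m-2}\wedge\beta=(\tr\beta)\,\theta\wedge(d\theta)^{m-1}.
\]
Thus $\tr d(f\theta)=(m-1)f$.

Suppose that $J$ is integrable. Let $\theta^\alpha$ be a unitary admissible coframe with Tanaka--Webster connection forms $\omega_\alpha{}^\beta$. Put $b_\theta=i\omega_\alpha{}^\alpha$, so that $R_\theta=\tr db_\theta$ is the Webster scalar curvature. By Lee's formula \cite{Lee}, the Fefferman metric on the canonical circle bundle, with fibre coordinate $\gamma$, is \eqref{gauged} with $\sigma$ replaced by
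\begin{equation}\label{lee}
\sigma_F=\frac1{m+1}\Bigl(d\gamma+b_\theta-\frac{R_\theta}{2m}\theta\Bigr).
\end{equation}
Its distinguished field is $k=(m+1)\partial_\gamma$, and it rescales by $e^f$ when $\theta$ does. We say that $(M_0,\cc,k)$ is \emph{locally a Fefferman space} if it is locally isomorphic to such a triple.

Such an isomorphism must preserve $(H,J)$, and a closed $1$-form $\sigma-\sigma_F$ can be absorbed into $\gamma$. Hence $(M_0,\cc,k)$ is locally a Fefferman space exactly when $J$ is integrable and the $2$-form
\[
F:=d\sigma-d\sigma_F
\]
vanishes. From \eqref{lee} we get $\tr d\sigma_F=R_\theta/2m$, and therefore
\begin{equation}\label{lee2}
db_\theta=(m+1)\,d\sigma_F+d\bigl((\tr d\sigma_F)\theta\bigr).
\end{equation}

\section{K-contact structures}

\subsection{A projective characterisation}

Let $(h,\J)$ satisfy \eqref{def}, so that $\nabla^E=\nabla^h$. Put
\[
K=\J X,\qquad \lambda=h(K,\cdot),\qquad\Omega=h(\J\cdot,\cdot).
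\]
The second condition in \eqref{def} says that $\nabla^hK=\J$. So $K$ is a Killing field that commutes with $X$ and preserves $\J$, and
\begin{equation}\label{basic}
\begin{gathered}
\tau=\lambda(K),\qquad d\tau=2h(X,\cdot)=-2\Omega(K,\cdot),\\
\lambda=\tfrac12d^c\tau,\qquad \nabla^h\lambda=\Omega=\tfrac12d\lambda.
\end{gathered}
\end{equation}
In particular $(h,\J)$ is almost K\"ahler, and $d\tau$ vanishes nowhere on $\hM$. Since $\J$ has no real eigenvectors, $k=\pi_*K$ vanishes nowhere.

\begin{proposition}\label{p:cone}
The metric cone identifies K-contact structures compatible with $\p$ with K-contact tractor structures for which $\tau>0$, the latter taken up to a constant factor in $h$. Sasaki structures correspond to Sasaki tractor structures, and $\Ric(g)=2m(g+E)$. For every K-contact tractor structure, $\Ric(h)=2mE$.
\end{proposition}

\begin{proof}
Given $g$, choose $r$ with $\{r=1\}=\vol_g$. Then $\nabla^r=\nabla^g$, and $h=dr^2+r^2g$ satisfies
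\[
\nabla^hX=\id,\qquad\nabla^h_{\xi^r}\zeta^r=(\nabla^g_\xi\zeta)^r-g(\xi,\zeta)X.
\]
So $\nabla^h=\nabla^E$ with $E=\mathsf P^r-g$. The field $K=k^r$ is Killing if and only if $k$ is, and
\[
\nabla^h_XK=K,\qquad\nabla^h_{\xi^r}K=(\nabla^g_\xi k)^r-g(k,\xi)X.
\]
Thus, for Killing $k$, the equation $(\nabla^hK)^2=-\id$ is equivalent to the K-contact conditions.

Conversely, if $\tau>0$, then $r=\tau^{1/2}$ and \eqref{basic} give $h=dr^2+r^2g$ and $Kr=0$. Comparison with \eqref{thomas} shows that $\nabla^g=\nabla^r$.

For a metric cone, $\Ric(h)=\Ric(g)-2mg=2mE$. In general this applies to $\pm h$ on the dense set $\{\tau\ne0\}$, and it extends by continuity.
\end{proof}

\subsection{Prolongation}

The tensor $E$ is not determined by $\p$, so parallel transport for $\nabla^E$ cannot be used to extend $h$. The next proposition eliminates $E$.

\begin{proposition}\label{p:prol}
Let $\widehat R$ be the curvature of $\hn$. For every K-contact tractor structure, $E(k,\cdot)=0$, and $S=(K,\J,\lambda,\Omega)$ solves
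\begin{equation}\label{system}
\begin{aligned}
\hn_AK^B&=\J^B{}_A,&\qquad \hn_A\J^B{}_C&=\widehat R_{AD}{}^B{}_CK^D,\\
\hn_A\lambda_B&=\Omega_{AB},& \hn_A\Omega_{BC}&=\widehat R_{BC}{}^D{}_A\lambda_D.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The Hodge dual of $\Omega$ is a constant multiple of $\Omega^m$, so $\Omega$ is coclosed. As $K$ is Killing, this gives
\[
0=\nabla^h_A\nabla^h_BK^A=\Ric(h)_{BA}K^A=2mE_{BA}K^A.
\]
Hence $\hn K=\nabla^hK=\J$. Since $K$ preserves $h$ and $X$, it preserves $\hn=\nabla^h-\frac1{2m}\Ric(h)\otimes X$. The second equation is the identity $\Lie_K\hn=0$.

Next, $\lambda(X)=0$ gives $\hn\lambda=\nabla^h\lambda=\Omega$. As $\Omega$ is closed and $\hn$ is torsion-free,
\[
\hn_A\Omega_{BC}=-\hn_B\Omega_{CA}+\hn_C\Omega_{BA}=-(\hn_B\hn_C-\hn_C\hn_B)\lambda_A=\widehat R_{BC}{}^D{}_A\lambda_D.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem A}

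The first statement is Proposition~\ref{p:cone}. The system \eqref{system} says that $S$ is parallel for a linear connection over $\hM$ that depends only on $\p$. This gives uniqueness.

In case (a), parallel transport along the lines of a collar extends $S$ smoothly to the boundary. In case (b) the connection is analytic, so $S$ is analytic. It then continues along every path, because on a small ball radial parallel transport gives an analytic section whose covariant derivative vanishes on an open set. As $\hM$ is simply connected, $S$ extends to all of $\hM$.

In either case, identities that hold over $U$ persist over $M$, by continuity or by analyticity. So $\J^2=-\id$ and $\J X=K$, the homogeneities are preserved, and $h:=\Omega(\cdot,\J\cdot)$ is symmetric. Over $U$, the density $|\Omega^{m+1}|=(m+1)!\vol_h$ is a nonzero constant multiple of the $\hn$-parallel volume density. This identity persists too, so $\Omega$ and $h$ are nondegenerate everywhere.

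Therefore $\nabla^h$ and $E:=\frac1{2m}\Ric(h)$ are smooth on $\hM$, and analytic in case (b). The identities $E(X,\cdot)=0$, $\nabla^h=\hn+E\otimes X$ and $\nabla^hK=\J$ now persist in turn, as does $\nabla^h\J=0$ in the Sasaki case.\qed

\section{The geometry of the strata}

\subsection{A local description}

Let $M\to\tM$ be a principal bundle with one-dimensional structure group generated by $k$, or an open subset of one. Let $\sigma$ be a connection form, and let $\tJ$ and $u$ be an almost complex structure and a function on $\tM$. Put
\[
\vartheta=\tfrac12d^cu,\qquad\chi=d\vartheta+u\,d\sigma,\qquad\mu=u\chi^m-m\,du\wedge\vartheta\wedge\chi^{m-1}.
\]
On $\R_+\times M$ let $r$ be the first coordinate and $\ell=dr/r$. Define $\J$ by declaring that $\ell+i\sigma$ and the $(1,0)$-forms of $\tM$ have type $(1,0)$, and set
\begin{equation}\label{h}
h=r^2\bigl(u(\ell^2+\sigma^2)+\ell\,du+2\vartheta\sigma+\tfrac12\chi(\cdot,\tJ\cdot)\bigr).
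\end{equation}

\begin{proposition}\label{p:local}
Suppose that $\chi$ has type $(1,1)$ and that $\mu$ vanishes nowhere. Then $(h,\J)$ is a K-contact tractor structure for a projective structure on $M$, with $\tau=r^2u$. It is Sasaki if and only if $\tJ$ is integrable and $d\sigma$ has type $(1,1)$. Conversely, every K-contact tractor structure has this form locally, for any scale with $Kr=0$.
\end{proposition}

\begin{proof}
Put $\tau=r^2u$, $\lambda=\frac12d^c\tau=r^2(u\sigma+\vartheta)$ and $\Omega=\frac12d\lambda$. Then
\[
2\Omega=r^2\bigl(2u\,\ell\wedge\sigma+(2\ell\wedge\vartheta+du\wedge\sigma)+\chi\bigr).
\]
The first two summands have type $(1,1)$, so $\Omega$ has type $(1,1)$ if and only if $\chi$ does. In that case $\Omega(\cdot,\J\cdot)$ equals \eqref{h}. Moreover
\begin{equation}\label{volume}
(2\Omega)^{m+1}=2(m+1)\,r^{2m+2}\,\ell\wedge\sigma\wedge\mu.
\end{equation}

Under the hypotheses, $h$ is thus a metric. Let $X=r\partial_r$ and $K=k=\J X$. Since $\Lie_Xh=2h$ and $h(X,\cdot)=\frac12d\tau$ is closed, $\nabla^hX=\id$. Since $K$ is Killing and $h(K,\cdot)=\lambda$, we have $\nabla^hK=\J$. Lemma~\ref{l:cone} now gives the first claim. An almost K\"ahler structure is K\"ahler exactly when $\J$ is integrable, which gives the second.

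Conversely, $\J$ is invariant under $X$ and $K$ and preserves their span, so it descends to $\tJ$ on a local leaf space. Scales with $Kr=0$ exist locally because $k\neq0$. Take $u=\tau/r^2$ and $\sigma=d^c\log r$, and use \eqref{basic}.
\end{proof}

Where $u\neq0$ we have $k^\flat=\eta:=\sigma+\vartheta/u$, and
\begin{equation}\label{eta}
\chi=u\,d\eta+u^{-1}du\wedge\vartheta,\qquad\mu=u^{m+1}(d\eta)^m.
\end{equation}
The quotient of $g_\pm$ is the almost K\"ahler metric $\frac12d\eta(\cdot,\tJ\cdot)$.

Let $j\colon N=\{u=0\}\to\tM$ be the inclusion. Since $\mu\ne0$, the form $\theta=j^*\vartheta$ is contact. Let $T$ be its Reeb field and $\nu=-\tJ T$, so that $du(\nu)=2$ and $\vartheta(\nu)=0$. We call $u$ \emph{normalised} if $d\vartheta(\nu,T)=0$ along $N$.

Replacing $u$ by $ue^{fu}$ leaves $\theta$ unchanged and adds $2f\,du\wedge\vartheta$ to $d\vartheta$ along $N$. So we can always normalise $u$, and for given $\tau$ this does not change $r$ over $M_0$. Along $N$ the form $d\vartheta=\chi$ has type $(1,1)$. For normalised $u$ we therefore have
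\begin{equation}\label{norm}
T\hook d\vartheta=\nu\hook d\vartheta=0\quad\text{along }N.
\end{equation}
By \eqref{h}, the pullback of $h$ to $\{r=1,\ u=0\}$ is then exactly the metric \eqref{gauged}, with $J=\tJ|_H$ and with the same $\sigma$.

\subsection{The Ricci form}

On an almost complex manifold of complex dimension $n$ with a volume form, choose an $(n,0)$-form $\Psi$ such that $\Psi\wedge\overline\Psi$ is a nonzero constant multiple of that volume form. There is a unique real $1$-form $b$ with $(d\Psi)^{n,1}=ib\wedge\Psi$. The \emph{Chern--Ricci form} is $db$; it does not depend on $\Psi$. Let $\varrho$ be the Chern--Ricci form of $(\hM,\J,\Omega^{m+1})$. In the Sasaki case it is the usual Ricci form, so
\begin{equation}\label{ricciform}
\varrho=\Ric(h)(\J\cdot,\cdot)=2mE(\J\cdot,\cdot).
\end{equation}

\begin{proposition}\label{p:ricci}
The form $\varrho$ descends to $\tM$. If $N$ is integrable, then
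\begin{equation}\label{ricci}
j^*\varrho=-(m+1)F-d\bigl((\tr F)\theta\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi$ and $b$ belong to $(\tM,\tJ,\mu)$. By \eqref{volume} we may compute $\varrho$ from $\Phi=r^{m+1}(\ell+i\sigma)\wedge\Psi$. We have $\ell\wedge\Phi=-i\sigma\wedge\Phi$, and $d\sigma\wedge\Psi$ has type $(m,2)$. Hence $(d\Phi)^{m+1,1}=i(b-(m+1)\sigma)\wedge\Phi$, and
\[
\varrho=db-(m+1)\,d\sigma.
\]
This proves the first claim. Now let $N$ be integrable and $u$ normalised. We show that
\begin{equation}\label{b}
j^*b=b_\theta-(\tr d\sigma)\,\theta,
\end{equation}
where $d\sigma$ is pulled back to $N$. Together with \eqref{lee2}, this gives \eqref{ricci}.

Extend $T$ so that $du(T)=0$ and $\vartheta(T)=1$, and put $\nu=-\tJ T$. Then $du(\nu)=2$ and $\vartheta(\nu)=0$ near $N$. For a complex vector field $Y$ define $\kappa(Y)$ by
\[
(\Lie_Y\Psi)\wedge\overline\Psi=\kappa(Y)\,\Psi\wedge\overline\Psi.
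\]
If $Y$ has type $(0,1)$, then $\kappa(Y)=ib(Y)$. If $Y$ is real, then $\Lie_Y\mu=2\operatorname{Re}\kappa(Y)\,\mu$. Applying the first fact to $T-i\nu$ gives
\begin{equation}\label{bT}
b(T)=\operatorname{Im}\kappa(T)-\operatorname{Re}\kappa(\nu).
\end{equation}

\emph{The normal term.} We have $\Lie_\nu du=0$. By \eqref{norm}, both $\chi^m$ and $\Lie_\nu\vartheta=\nu\hook d\vartheta$ vanish along $N$. Consequently $du\wedge\Lie_\nu d\vartheta=0$ along $N$. There we obtain
\[
\Lie_\nu\mu=-m(m-1)\,du\wedge\vartheta\wedge(d\vartheta)^{m-2}\wedge2\,d\sigma=2(\tr d\sigma)\,\mu.
\]
So $\operatorname{Re}\kappa(\nu)=\tr d\sigma$.

\emph{The tangential terms.} Write $\Psi=\psi\wedge\Xi$, where $\psi=\vartheta-\frac i2du$ and $\Xi=T\hook\Psi$. The form $\Xi$ annihilates $T$ and $\nu$. Up to a constant, $j^*\Xi=\theta^1\wedge\dots\wedge\theta^{m-1}$ for a unitary admissible coframe.

Let $Y$ be $T$ or a $(0,1)$-field annihilated by $du$ and $\vartheta$. Along $N$ the form $\Lie_Y\psi=Y\hook d\vartheta$ annihilates $T$ and $\nu$, so $\Lie_Y\psi\wedge\Xi\wedge\overline\Xi=0$. Since $\psi\wedge\overline\psi$ is a multiple of $du\wedge\vartheta$, it follows that
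\[
\theta\wedge\Lie_Y\Xi\wedge\overline\Xi=\kappa(Y)\,\theta\wedge\Xi\wedge\overline\Xi\quad\text{on }N.
\]
The structure equations $d\theta^\alpha=\theta^\beta\wedge\omega_\beta{}^\alpha+A^\alpha{}_{\bar\beta}\,\theta\wedge\theta^{\bar\beta}$ now give $\kappa(Y)=-\omega_\alpha{}^\alpha(Y)=ib_\theta(Y)$. Hence $b=b_\theta$ on $H$, and \eqref{bT} gives $b(T)=b_\theta(T)-\tr d\sigma$. This is \eqref{b}.
\end{proof}

\subsection{Proof of Theorem B}

(a) Apply Proposition~\ref{p:cone} to $(\pm h,\J)$ on $M_\pm$.

(b) By \eqref{basic}, $d\tau\neq0$ and $K\tau=0$. So $M_0$ is a hypersurface with defining density $\tau$, and $k$ is tangent to it. The pullback of $h$ to $\{\tau=0\}$ is homogeneous with kernel $\R X$. It thus defines a conformal structure $\cc$ of signature $(2p-1,2q-1)$. We saw after \eqref{norm} that $\cc$ is represented by \eqref{gauged} with $J=\tJ|_H$, so $(\cc,k)$ is gauged Fefferman.

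The Levi-Civita connection of $g_\pm$ belongs to the scale $|\tau|^{1/2}=r|u|^{1/2}$. By \eqref{change}, its modification by $du/2u$ is the smooth connection $\nabla^r$. Finally, $\hn d\tau=2h+2\tau E$ shows that $\nabla^rdu=2\g$ on $TM_0$. This identifies the projective infinity.

(c) Only c-projective compactness remains to be proved. The connection $D=\nabla^h-\frac12\J\nabla^h\J$ preserves $h$ and $\J$. Its torsion has type $(0,2)$ because $(h,\J)$ is almost K\"ahler. We have $(\nabla^h\J)X=0$ and $\nabla^h_X\J=\nabla^h_K\J=0$. Hence $DX=\id$ and $DK=\J$, while $D_Xv=v$ and $D_Kv=\J v$ for every field $v$ commuting with $X$ and $K$.

For a scale $r$ with $Kr=0$, lift vector fields from $\tM$ to $\ker\ell\cap\ker\sigma$, apply $D$, and project back. This defines a complex connection $D^r$ on $\tM$ with torsion of type $(0,2)$. For $r'=e^fr$ the lift of $\xi$ changes by $-df(\xi)X-d^cf(\xi)K$, so
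\[
D^{r'}_\xi\zeta=D^r_\xi\zeta-df(\xi)\zeta-df(\zeta)\xi+df(\tJ\xi)\tJ\zeta+df(\tJ\zeta)\tJ\xi.
\]
This is the c-projective modification by $-df$. For $r'=|\tau|^{1/2}$ the lifts are orthogonal to $X$ and $K$, so $D^{r'}$ preserves the quotient metric and is its canonical connection. Its modification by $du/2u$ is the smooth connection $D^r$.

(d) Let $N$ be integrable. The trace of \eqref{ricci} is $\tr j^*\varrho=-2m\tr F$. Therefore
\[
(m+1)F=-j^*\varrho+\tfrac1{2m}\,d\bigl((\tr j^*\varrho)\theta\bigr).
\]
So $F=0$ if and only if $j^*\varrho=0$, and Section~\ref{s:feff} gives the criterion. In the Sasaki case $N$ is integrable and $E$ descends to $\tM$. By \eqref{ricciform}, $j^*\varrho=0$ means $E(H,TN)=0$, that is, $j^*E$ is a multiple of $\theta^2$.\qed

\begin{remark}
In Theorem A(a) we have $\tau\geq0$, and $g$ extends near every point where $\tau>0$. If it extends near no boundary point, then $\partial M=M_0$ and Theorem B applies. The scalar curvature is $2m(2m+1)+2m\,\tau\tr_hE$. This justifies the converse stated in the introduction.
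\end{remark}

\begin{remark}
Non-Fefferman boundaries occur already on the sphere. Let $\tau_0$ be an indefinite Hermitian form on $\C^{m+1}$, and let $f$ be a $C^2$-small function on $\C\mathbb P^m$. The potential $e^{2f}\tau_0$ defines a Sasaki tractor structure on $S^{2m+1}$. In Proposition~\ref{p:local} this keeps $u$ and replaces $\sigma$ by $\sigma+d^cf$. So $F=j^*dd^cf$, which is nonzero for general $f$.
\end{remark}

\subsection{Proof of Theorem C}

Let $c\colon[0,1)\to U$ have finite length and converge to $x$. Fix coordinates centred at $x$ and a scale $r$ near $x$, and evaluate all tensors on $\{r=1\}$. Lengths are Euclidean.

On $U$ the section $S$ solves a linear system $\partial_iS=\mathcal A_iS$, whose coefficients are smooth on a full neighbourhood of $x$. By Gronwall's inequality, $S(c(t))$ has a limit $S_0$. Moreover, $S$ is uniformly close to $S_0$ along all sufficiently short paths in $U$ that start at $c(t)$ with $t$ near $1$. By \eqref{basic}, the function $u=\tau/r^2>0$ and its differential are quadratic expressions in $S$.

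\smallskip
\emph{Step 1: $u\to0$ along every path of finite length in $U$ that converges to a frontier point.} It is enough to treat $c$. Suppose that the limit is $u_0>0$. For $t$ near $1$, join $c(t)$ to $x$ by a short $\nabla^r$-geodesic $\gamma(s)$, and let $s_1$ be the first time at which $\gamma$ leaves $U$. Then $u\geq u_0/2$ on $[0,s_1)$. By \eqref{change}, an affine parameter for $g$ along $\gamma$ is $\int ds/u$, which stays bounded. Completeness gives $\gamma(s_1)\in U$, a contradiction.

In particular, a path of finite length cannot leave $U$ while $u$ is bounded below along it by a positive constant.

\smallskip
\emph{Step 2: $du$ has a nonzero limit along $c$.} As in the proof of Theorem A, the limit $h_0$ of $h$ is nondegenerate. So $d\tau$ tends to $2h_0(X,\cdot)\ne0$, while $d\tau(X)=2\tau\to0$. After a linear change of coordinates we write them as $(x',y)$, with $du\to dy$.

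\smallskip
\emph{Step 3: $U$ contains one side of a graph.} Choose $\delta>0$ small, and replace $c$ by a final segment, so that:
\begin{itemize}
\item $c$ stays within distance $\delta/10$ of $x$, and $u(c(0))<\delta/10$;
\item $|du-dy|<1/10$ along every path in $U$ of length at most $5\delta$ starting at $c(0)$.
\end{itemize}
Move vertically from $c(0)$ to height $y=\delta$. The function $u$ increases, so we stay in $U$, and we arrive with $0.81\delta<u<1.31\delta$. Then move along a horizontal segment to any point $(x',\delta)$ with $|x'|<\delta$. This changes $u$ by at most $0.11\delta$, so the whole disc lies in $U$, and $u<1.42\delta$ on it.

Now descend vertically from $(x',\delta)$. The positive function $u$ decreases at rate at least $0.9$. So we first leave $U$ at some height $f(x')\in(-0.6\delta,\delta)$, and $u\to0$ there by Step 1.

\smallskip
\emph{Step 4: The graph is smooth.} Let $B=\{|x'|<\delta,\ |y|<\delta\}$. Solve $\partial_yS'=\mathcal A_yS'$ on $B$, with $S'=S$ on the top disc. Then $S'$ is smooth and agrees with $S$ on $U'=\{y>f(x')\}\cap B$. The smooth function $u'=\lambda'(K')$ is positive on $U'$. On the graph $\Sigma$ of $f$ it vanishes and satisfies $\partial_yu'\geq0.9$. So $f(x')$ is the first zero of $u'$ from above on its vertical line, and this zero is simple. By the implicit function theorem $f$ is smooth.

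The graph $\Sigma$ does not meet $U$, so $U'$ is a component of $U\cap B$. It contains $c(0)$ and hence all of $c$, which gives $x\in\Sigma$. Theorem A(a) applies to $U'\cup\Sigma$, and $\tau$ vanishes on $\Sigma$.

\smallskip
Finally, suppose that $U\neq M$. Then an accessible frontier point exists: take the first exit point of a segment from $U$ to a nearby frontier point. There $X$ is null, so $h$ is indefinite and $g$ is not Riemannian.\qed

\begin{remark}\label{r:access}
The map $(t,v)\mapsto\R_+(e^{it},e^{it}v)$ from $\R\times\C^m$ to $S^{2m+1}$ induces a flat projective structure on $\R\times\C^m$. It is invariant under $(t,v)\mapsto(t+1,v/2)$; let $M$ be the quotient. The tube $\{|v-e_1|<1/4\}$ is the universal cover of anti-de Sitter space, a complete Sasaki--Einstein manifold. Its translates are disjoint, so it embeds in $M$. Its frontier contains the circle $\{v=0\}$, and is not a submanifold along that circle.
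\end{remark}

\section{Realisation}

We prove Theorem D by producing data $(\tJ,u,\sigma)$ for Proposition~\ref{p:local}. Fix a $k$-invariant $\g\in\cc$; in parts (b) and (c) it exists globally by averaging.

\subsection{Local realisation}\label{s:collar}

\begin{proof}[Proof of Theorem D(a)]
Let $\tM=N\times(-\epsilon,\epsilon)$, with second coordinate $u$, and pull back the bundle and $\sigma$. For small $u$, the form $\chi_u=d\theta+u\,d\sigma$ on $N$ is nondegenerate on $H$. Its kernel is spanned by a field $T_u$ with $\theta(T_u)=1$. Write $\chi_u=d\theta(A_u\cdot,\cdot)$ on $H$. Then $A_u$ is $d\theta$-self-adjoint and close to the identity, so $\chi_u=d\theta(A_u^{1/2}\cdot,A_u^{1/2}\cdot)$ on $H$. Define
\[
\tJ(2\partial_u)=T_u,\qquad\tJ T_u=-2\partial_u,\qquad\tJ|_H=A_u^{-1/2}JA_u^{1/2}.
\]
Then $\vartheta=\theta$, the form $\chi=\chi_u$ has type $(1,1)$, and $\mu\neq0$ near $N$. The function $u$ is normalised, so Proposition~\ref{p:local} gives a structure that induces $\g$.

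For a Sasaki structure, $\tJ$ is integrable and $d\sigma$ has type $(1,1)$ on $\tM$. So the two stated conditions are necessary.

Conversely, assume them, and take all data analytic. Then $N$ embeds locally as a hypersurface in $\C^m$. Choose a normalised defining function $u$ with $j^*\vartheta=\theta$. Write $\sigma=dt+\beta$, with a fibre coordinate $t$ and a $1$-form $\beta$ on $N$. The form $d\beta$ vanishes on $H^{0,1}$. The Poincar\'e lemma along the leaves of the complexification of $H^{0,1}$ gives real functions $f_1,f_2$ with $\beta=df_1+d^cf_2$ on $H$. Extend them to $\C^m$. Adding $f_3u$ to $f_2$ adds $2f_3\theta$ to $j^*d^cf_2$, so we can arrange that $\beta=j^*(df_1+d^cf_2)$. Thus $\sigma$ extends with curvature $dd^cf_2$, of type $(1,1)$, and Proposition~\ref{p:local} applies.
\end{proof}

\subsection{K-contact fillings}

From now on $\cc$ has signature $(1,2m-1)$, so $h$ has signature $(2,2m)$. Where $u>0$ the span of $X$ and $K$ is positive definite, and hence $-d\eta(\cdot,\tJ\cdot)$ is positive definite.

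Put $\alpha=-\theta$, and orient $N$ by $\alpha\wedge(d\alpha)^{m-1}$. Following \cite{MNW}, a \emph{weak symplectic filling} of $(N,H)$ is a compact symplectic manifold $(W,\omega)$ with oriented boundary $N$ such that
\begin{equation}\label{weak}
\alpha\wedge(\omega_N+t\,d\alpha)^{m-1}>0\quad\text{for all }t\geq0,
\end{equation}
where $\omega_N$ is the pullback of $\omega$ to $N$. The deformation of a cylindrical end used below is modelled on the one in \cite{MNW}.

\begin{proof}[Proof of Theorem D(b)]
A regular filling has the form of Proposition~\ref{p:local} globally, by averaging a scale. The form $\omega=-d\eta$ is symplectic where $u>0$. On the level set $\{u=\epsilon\}$ it pulls back to $-\epsilon^{-1}d\vartheta-d\sigma$. For small $\epsilon$, the domain $\{u\geq\epsilon\}$ is therefore a weak filling of this level set with contact form $-\vartheta$. Gray stability identifies the level set with $(N,H)$, and the circle bundles correspond.

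Conversely, let $(W,\omega)$ be given, with a connection form $\eta$ satisfying $d\eta=-\omega$. By the neighbourhood theorem for hypersurfaces there is a collar $(-\epsilon,0]\times N$ on which $\omega=\omega_N+d(t\alpha)$. Trivialising the bundle along the collar lines by parallel transport gives $\eta=\eta_N+t\theta$, where $\eta_N$ is the boundary value.

Let $\phi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Attach $[0,\infty)\times N$, and extend $\eta$ by
\[
\eta=\eta_N+t\theta+\phi(t/t_0)(\sigma-\eta_N).
\]
For $t\le t_0$ the form $-d\eta$ is symplectic by \eqref{weak}. For $t\geq t_0$,
\[
(-d\eta)^m=m\,t^{m-1}\bigl(1+O(1/t_0)\bigr)\,dt\wedge\alpha\wedge(d\alpha)^{m-1}.
\]
So $-d\eta$ is symplectic everywhere if $t_0$ is large.

For $t\geq2t_0$ put $u=1/t$, so that $\eta=\sigma+\theta/u$. Adding $\{u=0\}$ gives a compact manifold with boundary $N$. Near $N$ take the almost complex structure of Section~\ref{s:collar}, which is compatible with $-d\eta$. Extend it to a compatible $\tJ$ on the whole interior, and extend $u$ to a function that is positive there. The connection form $\eta-\vartheta/u$ equals $\sigma$ near $N$, and we take it as the global $\sigma$. By \eqref{eta}, $\chi$ has type $(1,1)$ and $\mu\neq0$. Proposition~\ref{p:local} gives the filling.
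\end{proof}

\subsection{Sasaki fillings}

We use two standard facts about a compact complex manifold $W$ with strictly pseudoconvex boundary.

First, the interior of $W$ is a modification of a normal Stein space at finitely many points \cite{Gr}. After further blowing up, away from the boundary, this modification is projective \cite{Hi}. Then $W$ carries a Hermitian holomorphic line bundle $L$ that is trivial near the boundary and positive near the exceptional set. It also carries a smooth plurisubharmonic function that is strictly plurisubharmonic off that set. Adding a large multiple of this function gives
\begin{equation}\label{kahler}
\Theta+dd^c\varphi>0\quad\text{on }W,
\end{equation}
where $\varphi\in C^\infty(W)$ and $\Theta$ is the Chern form of $L$.

Second, a closed connected strictly pseudoconvex CR manifold is the boundary of such a $W$ if and only if it is embeddable \cite{HL,Ko}. Embeddability is automatic in dimension at least $5$ \cite{BdM}.

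\begin{proof}[Proof of Theorem D(c)]
Let $M$ be a Sasaki filling. Consider the flow of $K$ at the time equal to the period of $k$ on $M_0$. On $\{\tau=0\}$ it covers the identity and preserves $h$, so it is the identity there. Its differential along this hypersurface is complex linear and fixes a real hyperplane, so it is the identity too. Being an isometry, the map is the identity on all of $\hM$.

Thus $X$ and $K$ generate a proper holomorphic $\C^*$-action on $\hM$ with finite stabilisers, which is free near the boundary. The quotient is a compact complex orbifold, smooth near $N$. Its boundary is pseudoconvex because $u>0$ inside and $dd^cu$ is negative on $H$. Let $W$ be a resolution. The associated line orbibundle defines a coherent sheaf of rank one. The double dual of its pullback to $W$ is a holomorphic line bundle that agrees with the original one near $N$. There, a scale with normalised $u$ that induces $\g$ defines a Hermitian metric whose Chern connection restricts to $\sigma$. Any extension of this metric to $W$ gives the required connection.

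Conversely, let $W$ and the extension of $\sigma$ be given. After blowing up, we may assume \eqref{kahler}. Twist the circle bundle by a high power of $L$, and rescale $\varphi$. This changes neither the bundle nor $\sigma$ near $N$, and it achieves
\[
-d\sigma+dd^c\varphi>0\quad\text{on }W.
\]
Choose a normalised defining function $u$ with $j^*\vartheta=\theta$. By pseudoconvexity it is positive inside. On a collar $\{0<u\leq\epsilon\}$ the function $\varphi_1=-\frac12\log u-C$ satisfies $-d\sigma+dd^c\varphi_1=-d\eta>0$.

Take $C$ so large that $\varphi_1<\varphi-1$ where $\epsilon/2\leq u\leq\epsilon$. Let $\varphi_2$ be a regularised maximum of $\varphi$ and $\varphi_1$ on the collar, extended by $\varphi$. Then $-d\sigma+dd^c\varphi_2>0$ on the interior. Near $N$ we have $\varphi_2=\varphi_1$, because $\varphi$ is bounded.

The function $u_2=e^{-2\varphi_2}$ is therefore smooth on $W$ and equals $e^{2C}u$ near $N$. Its form $\eta_2=\sigma-d^c\varphi_2$ satisfies $-d\eta_2>0$. By \eqref{eta} and Proposition~\ref{p:local}, the data $(\tJ,u_2,\sigma)$ define a regular Sasaki filling, with boundary metric $e^{2C}\g$.

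It remains to treat the Fefferman space of a strictly pseudoconvex $N$, with the sign of $\theta$ chosen to give signature $(1,2m-1)$. By the above and the second standard fact, it suffices to show that $\sigma_F$ extends whenever $N=\partial W$.

The canonical circle bundle of $N$ extends as that of $W$. Choose a volume form on $W$ equal to $\pm du\wedge\vartheta\wedge(d\vartheta)^{m-1}$ along $N$. It determines the connection form $\frac1{m+1}(d\gamma+b)$, whose curvature has type $(1,1)$. The computation of the tangential terms in Proposition~\ref{p:ricci} uses only the value of the volume form along $N$, and it gives $b=b_\theta$ on $H$. Replacing $\Psi$ by $e^{fu}\Psi$ changes $j^*b$ by $-2f\theta$. A suitable $f$ therefore makes this connection restrict to \eqref{lee}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} S. Armstrong, \emph{Projective geometry II: cones and complete classifications}, arXiv:math/0602621.

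\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{BdM} L. Boutet de Monvel, \emph{Int\'egration des \'equations de Cauchy--Riemann induites formelles}, S\'eminaire Goulaouic--Lions--Schwartz 1974--1975, Exp.~9.

\bibitem{BG} C. P. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{CGein} A. \v Cap and A. R. Gover, \emph{Projective compactifications and Einstein metrics}, arXiv:1304.1869.

\bibitem{CGconf} A. \v Cap and A. R. Gover, \emph{Projective compactness and conformal boundaries}, arXiv:1406.4225.

\bibitem{CGscal} A. \v Cap and A. R. Gover, \emph{Scalar curvature and projective compactness}, arXiv:1409.1698.

\bibitem{CGc} A. \v Cap and A. R. Gover, \emph{C-projective compactification; (quasi-)K\"ahler metrics and CR boundaries}, arXiv:1603.07039.

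\bibitem{CGH} A. \v Cap, A. R. Gover and M. Hammerl, \emph{Projective BGG equations, algebraic sets, and compactifications of Einstein geometries}, J. London Math. Soc. \textbf{86} (2012), 433--454.

\bibitem{FG1} K. Flood and A. R. Gover, \emph{Metrics in projective differential geometry: the geometry of solutions to the metrizability equation}, arXiv:1802.06329.

\bibitem{FG2} K. Flood and A. R. Gover, \emph{Geometry of solutions to the c-projective metrizability equation}, arXiv:2112.15014.

\bibitem{Fr} C. Frances, \emph{Rigidity at the boundary for conformal structures and other Cartan geometries}, arXiv:0806.1008.

\bibitem{GM} A. R. Gover and V. S. Matveev, \emph{Projectively related metrics, Weyl nullity and metric projectively invariant equations}, Proc. London Math. Soc. \textbf{114} (2017), 242--292.

\bibitem{GNW} A. R. Gover, K. Neusser and T. Willse, \emph{Projective geometry of Sasaki--Einstein structures and their compactification}, arXiv:1803.09531.

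\bibitem{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem{Ham} M. Hammerl, \emph{Ambient metrics with prescribed holonomy}, arXiv:2612.22578.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. \textbf{102} (1975), 223--290.

\bibitem{Hi} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem{Ko} J. J. Kohn, \emph{The range of the tangential Cauchy--Riemann operator}, Duke Math. J. \textbf{53} (1986), 525--545.

\bibitem{Lee} J. M. Lee, \emph{The Fefferman metric and pseudohermitian invariants}, Trans. Amer. Math. Soc. \textbf{296} (1986), 411--429.

\bibitem{Lei} F. Leitner, \emph{About complex structures in conformal tractor calculus}, arXiv:math/0510637.

\bibitem{MNW} P. Massot, K. Niederkr\"uger and C. Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. \textbf{192} (2013), 287--373.

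\bibitem{TC} A. Taghavi-Chabert, \emph{Perturbations of Fefferman spaces over almost CR manifolds}, arXiv:2309.16986.

\end{thebibliography}

\end{document}
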